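\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\mindeg}{\mathrm{mindeg}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short proof of a theorem of Gill, Pyber and Szab\'o on products of conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gill, Pyber and Szab\'o showed that a finite simple group $G$ of Lie type is a product of conjugates of given subsets $S_1,\dots,S_k$ as soon as their sizes multiply to at least $|G|^c$, for a suitable function $c$ of the rank. We give a short proof, built on two averaging arguments, that uses neither the Product Theorem nor any bound on character ratios.
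\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the following result of Gill, Pyber and Szab\'o \cite{GPS}.

\begin{theorem}\label{t: main}
For each positive integer $r$ there is a constant $c$ with the following property. Whenever $G$ is a finite simple group of Lie type of rank $r$, and $S_1,\dots,S_k\subseteq G$ have $|S_1|\cdots|S_k|\geq|G|^c$, we have $S_1^{g_1}\cdots S_k^{g_k}=G$ for some $g_1,\dots,g_k\in G$.
\end{theorem}

Theorem~\ref{t: main} is modelled on a result of Rodgers and Saxl \cite{RS} about conjugacy classes of $\SL_n(q)$, and it extends the main theorem of \cite{GPSS}. We know of two earlier routes to it. The original proof combines the Product Theorem \cite{BGT,PS} with an inequality of Petridis and the $\frac32$-generation of simple groups. A quicker proof can be extracted from the treatment of bounded rank by Lifshitz \cite{Lif}, who obtains growth from a Fourier-analytic identity together with Gluck's bound on character ratios \cite{Gluck}. Both routes end with the Gowers trick, and in both the growth is supplied by a deep theorem.

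We show that elementary counting can supply it instead. Write $\mindeg(G)$ for the least degree of a nontrivial irreducible complex representation of $G$.

\begin{theorem}\label{t: general}
Let $G$ be a non-abelian finite simple group in which every product of $m$ nontrivial conjugacy classes equals $G$. Then the conclusion of Theorem~\ref{t: main} holds for $G$ with
\[
 c=27m^2\,\frac{\log|G|}{\log\mindeg(G)}.
\]
\end{theorem}

The idea is to multiply the sets together one at a time. By inclusion--exclusion, the product keeps growing until one of its translates contains a sizeable proportion of some nontrivial conjugacy class. At that point we set it aside and start a new product. Random conjugates of $m$ such products cover a sizeable proportion of $G$, so $3m$ of them suffice for the Gowers trick.

Theorem~\ref{t: main} follows once $m$ is bounded in terms of the rank. Such a bound is known \cite{GS}, but we do not rely on it: the weak form that we need has a short proof, which we include.

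This approach has two advantages and one drawback. The first advantage is that sets of all sizes are handled by the same lemma. The second is that, apart from the Gowers trick and the Landazuri--Seitz bound that accompanies it, we quote only basic facts about a Borel subgroup. The drawback is that $c$ still depends on $r$. For groups of Lie type this dependence can be removed by combining \cite{GLPS} and \cite{Lif}, at the price of much stronger character estimates.

The closest earlier arguments are those of Gill, Lifshitz, Pyber and Szab\'o \cite[\S3]{GLPS} and of Dona \cite{Dona}. The alternative ``growth, or concentration in a conjugacy class'' is due to them, as is the principle that a dense subset of a class behaves like the class. They apply these ideas in large rank, together with growth theorems for normal sets and estimates for the number of classes. Our contribution is to use concentration as a stopping rule, with a threshold chosen to match the Gowers trick, which makes those inputs unnecessary. Greedy multiplication appears in \cite{GPSS}, and we cut the sequence into blocks as in \cite{MP}.

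\subsection{Structure of the paper}
The quoted results are collected in \S\ref{s: background}. The two averaging arguments, one for ``thin'' sets and one for ``thick'' sets, occupy \S\ref{s: thin} and \S\ref{s: thick}. We bound $m$ in \S\ref{s: classes}, and we deduce both theorems in \S\ref{s: proof}.

\section{Background}\label{s: background}

Throughout, $G$ is a finite group and $S^g=g^{-1}Sg$. A subset is \emph{normal} if it is a union of conjugacy classes. Note that $NS=SN$ for every normal subset $N$ and every subset $S$.

We begin with the Gowers trick \cite{Gowers}, in the form given by Nikolov and Pyber \cite{NP}, and with a consequence of the degree bounds of Landazuri and Seitz \cite{LS}.

\begin{prop}\label{p: gowers}
If $P_1,P_2,P_3\subseteq G$ and $|P_1||P_2||P_3|>|G|^3/\mindeg(G)$, then $P_1P_2P_3=G$.
\end{prop}

\begin{prop}\label{p: ls}
There is an absolute constant $a$ such that $|G|\leq\mindeg(G)^{ar}$ for every finite simple group $G$ of Lie type of rank $r$.
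\end{prop}

The rest of this section is needed only in \S\ref{s: classes}. With finitely many exceptions, a finite simple group of Lie type has the form $G=\bG^F/Z(\bG^F)$, where $\bG$ is a simply connected simple algebraic group over $\overline{\mathbb F}_p$ and $F$ is a Steinberg endomorphism. We take $r$ to be the rank of $\bG$. The other usual convention differs from this by a factor of at most $2$, so the choice does not affect Theorem~\ref{t: main}.

Fix an $F$-stable maximal torus $\bT$ in an $F$-stable Borel subgroup $\bB=\bU\bT$, where $\bU$ is the unipotent radical. Let $\Lambda$ be the character group of $\bT$, let $\Phi^+$ be the set of positive roots, and let $W$ be the Weyl group, with longest element $w_0$. Write $B$, $T$ and $U\cong\bU^F$ for the images in $G$ of $\bB^F$, $\bT^F$ and $\bU^F$, and write $w\in G$ for the image of an $F$-fixed representative of $w_0$. Roots are trivial on the centre, so each root defines a homomorphism $B\to\overline{\mathbb F}_p^{\,\times}$ that is trivial on $U$. We use four facts.
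\begin{enumerate}
\item[(F1)] The subgroup $B$ has at most $|W|$ double cosets in $G$. This is the Bruhat decomposition \cite[Theorem~24.1]{MT}.
\item[(F2)] If $b\in B$ and $\alpha(b)\neq1$ for all $\alpha\in\Phi^+$, then $C_U(b)=1$. Indeed, ordering the roots by height gives a $\bB$-invariant series of $\bU$ with one-dimensional factors, on which $b$ acts by the scalars $\alpha(b)$.
\item[(F3)] The map $F$ acts on $\Lambda\otimes\mathbb R$ as $q$ times an isometry of the $W$-invariant norm, where $q>1$ is the usual parameter of $G$ \cite[Proposition~22.2]{MT}. Every element of $\Lambda$ that is trivial on $\bT^F$ lies in $(F-1)\Lambda$ \cite[Proposition~3.2.3]{Carter}.
\item[(F4)] We have $G=UU^wUU^w$ \cite{GLMS}. This comes down to an explicit calculation in the groups of $BN$-rank one. Any bounded number of factors would serve our purpose.
\end{enumerate}

\section{Thin sets}\label{s: thin}

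Let $K>1$ be a real number. Call $A\subseteq G$ \emph{$K$-thick} if $|A\cap C|>|C|/K$ for some nontrivial conjugacy class $C$, and \emph{$K$-thin} otherwise.

\begin{lem}\label{l: growth}
Let $A$ and $S$ be non-empty subsets of $G$, and suppose that $a^{-1}A$ is $K$-thin for every $a\in A$. Then there is $g\in G$ with
\[
 |AS^g|\geq|A|\cdot\min\{|S|,K\}^{1/2}.
\]
\end{lem}
\begin{proof}
Put $\kappa=\min\{|S|,K\}$ and $n=\lceil\kappa\rceil$. After discarding elements of $S$ we may assume that $|S|=n$. Choose $g\in G$ uniformly at random. For distinct $s,t\in S$ we have
\[
 |As^g\cap At^g|=|\{a\in A : (st^{-1})^g\in a^{-1}A\}|.
\]
Since $(st^{-1})^g$ is uniformly distributed on a nontrivial class, the expected value of this is at most $|A|/K\leq|A|/\kappa$. By inclusion--exclusion, and with $\theta=n-\kappa\in[0,1)$,
\[
 \frac{\mathbb E\,|AS^g|}{|A|}\geq n-\frac{n(n-1)}{2\kappa}
 =\frac{\kappa+1}{2}+\frac{\theta(1-\theta)}{2\kappa}\geq\kappa^{1/2}.\qedhere
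\]
\end{proof}

It is convenient to allow translates as well as conjugates. A \emph{spaced product} of $S_1,\dots,S_k$ is a set of the form $h_0S_1h_1\cdots S_kh_k$ with $h_0,\dots,h_k\in G$. Setting $g_i=(h_0\cdots h_{i-1})^{-1}$, we have
\begin{equation}\label{e: spaced}
 h_0S_1h_1\cdots S_kh_k=S_1^{g_1}\cdots S_k^{g_k}\cdot h_0\cdots h_k .
\end{equation}

\begin{prop}\label{p: block}
Let $|G|=K^L$ with $K>1$ and $L\geq1$. If $S_1,\dots,S_k\subseteq G$ and $|S_1|\cdots|S_k|\geq|G|^{2L}$, then some spaced product of $S_1,\dots,S_k$ is $K$-thick.
\end{prop}
\begin{proof}
Suppose that all of them are $K$-thin. For $j\leq k$, each spaced product of $S_1,\dots,S_j$ is contained in a spaced product of $S_1,\dots,S_k$, so it is $K$-thin too. We may therefore start with $A_1=S_1$ and use Lemma~\ref{l: growth} repeatedly to choose sets $A_j=A_{j-1}S_j^{g_j}$ for $2\leq j\leq k$. Since $\min\{|S_j|,K\}\geq|S_j|^{1/L}$, we obtain
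\[
 |A_k|\geq\prod_{j=1}^k|S_j|^{1/(2L)}\geq|G|.
\]
Thus $A_k=G$, which is $K$-thick, a contradiction.
\end{proof}

\section{Thick sets}\label{s: thick}

The second averaging argument turns thick sets into a large set.

\begin{lem}\label{l: thick}
Suppose that every product of $m$ nontrivial conjugacy classes equals $G$, and that $A_1,\dots,A_m\subseteq G$ are $K$-thick. Then $|A_1^{g_1}\cdots A_m^{g_m}|>|G|/K^m$ for some $g_1,\dots,g_m\in G$.
\end{lem}
\begin{proof}
Take nontrivial classes $C_i$ with $|A_i\cap C_i|>|C_i|/K$, and choose $g_1,\dots,g_m\in G$ uniformly and independently. Given $z\in G$, fix an expression $z=x_1\cdots x_m$ with $x_i\in C_i$. The events $x_i\in A_i^{g_i}$ are independent, and each has probability $|A_i\cap C_i|/|C_i|>1/K$. Hence $z\in A_1^{g_1}\cdots A_m^{g_m}$ with probability greater than $K^{-m}$. Summing over $z$, we see that the expected size of the product exceeds $|G|/K^m$.
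\end{proof}

\section{Conjugacy classes}\label{s: classes}

Here we prove a weak form of the theorem of Gordeev and Saxl \cite{GS}. The strategy of using Bruhat cells to reach a regular element is familiar from work on covering numbers, such as \cite{EGH,LL}. The first step rests on the well-known fact that a proper non-empty subset of a simple group grows when multiplied by a nontrivial class (compare \cite[\S2]{GLPS}).

\begin{lem}\label{l: double}
Let $G$ be a non-abelian finite simple group, and let $H$ be a subgroup with at most $d$ double cosets. If $X$ is a product of $2^d$ nontrivial conjugacy classes, then $XH=G$.
\end{lem}
\begin{proof}
Write $X=C_1\cdots C_{2^d}$, and put $X_j=C_1\cdots C_jH$ for $0\leq j\leq2^d$. As the classes are normal, each $X_j$ is a union of double cosets of $H$, and $X_j=C_jX_{j-1}$. There are at most $2^d$ such unions, so the sizes $|X_j|$ cannot be strictly increasing. Thus $|C_jX_{j-1}|=|X_{j-1}|$ for some $j$, which means that $xX_{j-1}=yX_{j-1}$ for all $x,y\in C_j$. So $X_{j-1}$ is invariant under left multiplication by $\langle C_j^{-1}C_j\rangle$. This is a nontrivial normal subgroup, so it is $G$. Hence $X_{j-1}=G$, and therefore $XH=G$.
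\end{proof}

For the next lemma we adopt the notation of \S\ref{s: background}.

\begin{lem}\label{l: coset}
Suppose that $q$ is sufficiently large in terms of $r$. If $X$ and $Y$ are normal subsets of $G$ with $XB=YB=G$, then $YX$ contains a left coset of $U$.
\end{lem}
\begin{proof}
Since $XB=BY=G$, there are $b_1,b_2\in B$ with $wb_1\in X$ and $b_2w^{-1}\in Y$. For each $h\in T$, the element
\[
 b_h=b_2w^{-1}\cdot(wb_1)^h=b_2\,(h^w)^{-1}\,b_1h
\]
lies in $YX\cap B$. For $\alpha\in\Phi^+$ we have $\alpha(b_h)=\alpha(b_1b_2)\,\gamma(h)$, where $\gamma=\alpha-w_0\alpha\in\Lambda$. Note that $\gamma\neq0$, because $w_0\alpha$ is a negative root.

Let $e=|\gamma(T)|$. Then $e\gamma$ is trivial on $\bT^F$, so (F3) gives $e\gamma=(F-1)\lambda$ for some non-zero $\lambda\in\Lambda$, whence $e\|\gamma\|\geq(q-1)\|\lambda\|$. The lattice $\Lambda$ and the vectors $\gamma$ depend only on the root system, for which there are finitely many choices in rank $r$. So $e>|\Phi^+|$ once $q$ is large.

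Thus, for each $\alpha\in\Phi^+$, the proportion of $h\in T$ with $\alpha(b_h)=1$ is at most $1/e<1/|\Phi^+|$. It follows that some $b=b_h$ has $\alpha(b)\neq1$ for all $\alpha\in\Phi^+$. By (F2), $b$ has $|U|$ distinct conjugates under $U$. They all lie in $bU$ and in the normal set $YX$, so $bU\subseteq YX$.
\end{proof}

\begin{prop}\label{p: classes}
For each $r$ there is an integer $m$ such that, in any finite simple group $G$ of Lie type of rank $r$, every product of $m$ nontrivial conjugacy classes equals $G$.
\end{prop}
\begin{proof}
If $m$ works for a given group then so does any larger integer, and Lemma~\ref{l: double} with $H=1$ shows that $2^{|G|}$ works for $G$. We may therefore ignore finitely many groups, and assume that Lemma~\ref{l: coset} applies.

Write a product of $8\cdot2^{|W|}$ nontrivial classes as $N_1N_2N_3N_4$, where each $N_i$ is a product of $2\cdot2^{|W|}$ classes. By (F1), Lemma~\ref{l: double} with $H=B$, and Lemma~\ref{l: coset}, each $N_i$ contains a left coset of $U$. Being normal, it also contains a left coset of $U^w$. Now (F4) provides $z_1,\dots,z_4\in G$ such that
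\[
 G=UU^wUU^w\subseteq z_1N_1\,z_2N_2\,z_3N_3\,z_4N_4=z_1z_2z_3z_4\,N_1N_2N_3N_4 .
\]
Hence $N_1N_2N_3N_4=G$. As $|W|$ is bounded in terms of $r$, the proof is complete.
\end{proof}

\section{Proofs of Theorems~\ref{t: main} and \ref{t: general}}\label{s: proof}

\begin{proof}[Proof of Theorem~\ref{t: general}]
Put $K=\mindeg(G)^{1/(3m)}>1$ and define $L\geq1$ by $|G|=K^L$, so that $c=9mL$. Suppose that $|S_1|\cdots|S_k|\geq|G|^{9mL}$.

We cut the sequence $S_1,\dots,S_k$ into $3m$ consecutive blocks, in each of which the sizes multiply to at least $|G|^{2L}$. To do so, end each of the first $3m-1$ blocks as soon as this bound is reached. Each of them uses up a factor of less than $|G|^{2L+1}\leq|G|^{3L}$, so enough remains for the last block.

By Proposition~\ref{p: block}, the $i$-th block has a $K$-thick spaced product $A_i$. Apply Lemma~\ref{l: thick} to the first $m$, the middle $m$ and the last $m$ of the sets $A_1,\dots,A_{3m}$. This gives three sets $P_1,P_2,P_3$ with
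\[
 |P_1||P_2||P_3|>\frac{|G|^3}{K^{3m}}=\frac{|G|^3}{\mindeg(G)},
\]
so $P_1P_2P_3=G$ by Proposition~\ref{p: gowers}. But $P_1P_2P_3$ is a spaced product of $S_1,\dots,S_k$, and so \eqref{e: spaced} shows that $S_1^{g_1}\cdots S_k^{g_k}=G$ for some $g_1,\dots,g_k\in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}]
Take $m=m(r)$ from Proposition~\ref{p: classes}. By Theorem~\ref{t: general} and Proposition~\ref{p: ls}, the constant $c=27am^2r$ has the required property.
\end{proof}

Gordeev and Saxl \cite{GS} prove that Proposition~\ref{p: classes} holds with $m=O(r)$. With their bound in place of ours, the same argument gives $c=O(r^3)$.

\end{document}
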